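\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cs}{$\mathrm{C}^*$-al\-ge\-bra}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Amenable groups are quasidiagonal: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
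We give a short proof that the \Cs{} of a countable amenable group embeds into a simple AF-algebra, and deduce the theorem of Ozawa, R\o rdam and Sato on elementary amenable groups. The proof appeals to $KK$-theory once, and a rotation built from a F\o lner set takes the place of classification theory.
\end{abstract}

\section{Introduction}

Rosenberg's appendix to \cite{Hadwin} shows that a discrete group with a quasidiagonal reduced \Cs{} must be amenable. The converse was established for elementary amenable groups by Ozawa, R\o rdam and Sato, \cite{ORS}, and then in general by Tikuisis, White and Winter, \cite{TWW}. We give a short proof of the main theorem of \cite{ORS}, including its assertions about AF-embeddings and Bernoulli crossed products. The proof works for all amenable groups. The statements are known, and our contribution is the argument.

By Voiculescu's characterization, \cite{Voi}, a \Cs{} is \emph{quasidiagonal} if it has a net of completely positive contractions into matrix algebras which is asymptotically multiplicative and asymptotically isometric. This property passes to subalgebras and to closures of directed unions. In particular, subalgebras of AF-algebras have it.

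The proof in \cite{ORS} is an induction along the construction of an elementary amenable group. Extensions by $\Z$ are handled with classification theorems of Lin--Niu, Winter and Matui--Sato, and an embedding theorem of Matui. The AF-embeddings in \cite{TWW} also come from classification. The most economical route known to us is due to Schafhauser, who obtains quasidiagonality by lifting through the trace-kernel extension, \cite{Sch1}, and AF-embeddability by classifying the lifts, \cite{Sch2}; see his recent survey, \cite{Sch3}. This route uses $KK$-theory with coefficients in the trace-kernel ideal. One computes the $K$-theory of that ideal, passes to separable stable subalgebras of it, proves absorption using the Elliott--Kucerovsky theorem, \cite{EK}, and the corona factorization property, and removes the stabilization from a $KK$-uniqueness theorem. In another direction, a recent preprint of Lin, \cite{Lin}, develops a theory of tracial approximation to obtain quasidiagonality of unital simple nuclear \Cs s with a trace, without the UCT. We do not use it.

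Schafhauser's work is the closest to ours. We take from it the choice of the target AF-algebra $D$ and the idea, which goes back to \cite{MS}, of working modulo tracially null sequences. The four steps just listed are not needed. We use Connes' theorem, Tu's theorem on the UCT, and the Dadarlat--Eilers description of the zero class in $KK$-theory, together with Kasparov's version of Voiculescu's theorem. Each of these, or a stronger form of it, is also an ingredient of \cite{Sch1,Sch2}. We apply them once, in Proposition~\ref{virtual}, to find a formal difference $\rho-\gamma$ of representations over $D$ which becomes the regular representation over the weak closure of $D$. (For related uses of $KK$-theory with coefficients in a II$_1$ factor, see \cite{HW}.)

The remaining problem is to cancel $\gamma$, and we solve it by hand. After a lifting argument, the obstacle is an error of vanishingly small trace. An explicit unitary, built from a F\o lner set, moves any such error away from $\gamma$ and hardly disturbs the representations (Lemma~\ref{rotation}). This one lemma gives both the existence and the uniqueness of the approximate representations that we need. They converge to an embedding (Theorem~\ref{embedding}), and the theorem of \cite{ORS} follows (Theorem~\ref{main}).

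\section{Lifting the regular representation}

Fix a countable amenable group $G$ and put $A=C^*_\lambda(G)$. This algebra is nuclear, equals the full group \Cs, and has the faithful trace $\tau(\lambda_g)=\delta_{g,1}$. We write $\tau$ for all canonical traces.

Let $\Lambda\subseteq\R$ be the rational span of $\tau_*(K_0(A))$, and let $D$ be the unital AF-algebra with dimension group $(\Lambda,\Lambda\cap[0,\infty),1)$, cf.\ \cite{EHS}. It is simple, it has a unique tracial state, and this trace determines the comparison of projections. The weak closure $\cR$ of $D$ in the trace representation is the hyperfinite II$_1$ factor. The inclusion $D\subseteq\cR$ induces $\Lambda\subseteq\R$ on $K_0$, and both algebras have trivial $K_1$.

Let $\cK$ be the compact operators on $\ell^2(\N)$, with matrix units $e_{ij}$. For a unital \Cs{} $B$, let $\cM(B)$ be the multiplier algebra of $\cK\otimes B$. We put $p=e_{11}\otimes1$ and identify $B$ with the corner $p\cM(B)p$. A unital $*$-homomorphism $B\to B'$ induces one from $\cM(B)$ to $\cM(B')$, which we denote by the same symbol. Every element of $KK(A,B)$ is the class $[\alpha,\beta]$ of a \emph{Cuntz pair}, that is, of two $*$-homomorphisms $\alpha,\beta\colon A\to\cM(B)$ whose difference takes values in $\cK\otimes B$, cf.\ \cite[\S17.6]{Bla}.

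We quote three results.

\begin{theorem}[Connes, \cite{Connes}]\label{connes}
Every injective $\mathrm{II}_1$ factor with separable predual is isomorphic to $\cR$.
\end{theorem}

\begin{theorem}[Tu, \cite{Tu}, and Rosenberg--Schochet, \cite{RS}]\label{uct}
The algebra $A$ satisfies the UCT. In particular, if $B$ is a unital \Cs{} with $K_0(B)$ divisible and $K_1(B)=0$, then the natural map $KK(A,B)\to\Hom(K_0(A),K_0(B))$ is bijective.
\end{theorem}

\noindent
Let $\eta\colon A\to B(\ell^2(\N))\subseteq\cM(B)$ be the direct sum of infinitely many copies of $\lambda\oplus0$. Since $A$ is nuclear, $\eta$ is absorbing by Kasparov's theorem, \cite{Kas}. The stable uniqueness theorem therefore takes the following form; see also the discussion of Theorem~1.4 in \cite{CGSTW}.

\begin{theorem}[Dadarlat--Eilers, \cite{DE}]\label{de}
Let $B$ be a unital \Cs, and let $(\alpha,\beta)$ be a Cuntz pair whose class in $KK(A,B)$ is zero. Then there is a norm-continuous path $(w_t)_{t\ge0}$ of unitaries in $1+\cK\otimes B$ such that
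\[
\lim_{t\to\infty}\|w_t(\alpha\oplus\eta)(a)w_t^*-(\beta\oplus\eta)(a)\|=0,\qquad a\in A.
\]
\end{theorem}

\noindent
The Bernoulli action of $G$ on the tracial tensor product $\overline{\bigotimes}_G\cR$ is outer, so its crossed product is an injective II$_1$ factor. We identify this factor with $\cR$ by Theorem~\ref{connes}. The canonical unitaries $\theta_g$ then define a unital trace-preserving $*$-homomorphism $\theta\colon A\to\cR$. For every finite set $L\subseteq G\setminus\{1\}$ there is a nonzero projection $r\in\cR$ with
\begin{equation}\label{tower}
r\theta_gr=0,\qquad g\in L.
\end{equation}
Indeed, take a nontrivial projection $r_0$ in the tensor factor indexed by $1$, and put $r=r_0\prod_{g\in L}(1-\theta_gr_0\theta_g^*)$.

\begin{proposition}\label{virtual}
There are unitary representations $\rho$ of $G$ in $\cM(D)$ and $\gamma$ of $G$ in $(1-p)\cM(D)(1-p)$, and a norm-continuous path $(w_t)_{t\ge0}$ of unitaries in $1+\cK\otimes\cR$ with $w_0=1$, such that for all $g\in G$,
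\[
\rho_g-\gamma_g\in\cK\otimes D,\qquad
\lim_{t\to\infty}\|w_t\rho_gw_t^*-(\theta_g+\gamma_g)\|=0.
\]
\end{proposition}

\begin{proof}
By Theorem~\ref{uct}, some Cuntz pair $(\alpha,\beta)$ over $D$ induces $\tau_*\colon K_0(A)\to\Lambda$. Over $\cR$, this pair induces the same map on $K_0$ as $\theta$ does. So Theorem~\ref{uct} also shows that $[0\oplus\alpha,\theta\oplus\beta]=0$ in $KK(A,\cR)$.

Identify $\mathbb{C}\oplus\ell^2(\N)\oplus\ell^2(\N)$ with $\ell^2(\N)$ so that the first summand corresponds to $p$, and put $\rho'=0\oplus\alpha\oplus\eta$ and $\gamma'=0\oplus\beta\oplus\eta$. These maps take values in $\cM(D)$. Theorem~\ref{de} gives a path with $w_t\rho'(a)w_t^*\to\theta(a)+\gamma'(a)$ for all $a\in A$. The representations
\[
\rho_g=\rho'(\lambda_g)+1-\rho'(1),\qquad
\gamma_g=\gamma'(\lambda_g)+(1-p)-\gamma'(1)
\]
then have the required properties. We can arrange that $w_0=1$ because the group of unitaries in $1+\cK\otimes\cR$ is path connected.
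\end{proof}

\noindent
Theorems~\ref{uct} and~\ref{de} hold for $\sigma$-unital coefficients, so the non-separability of $\cR$ is harmless. Alternatively, one can apply them to a separable subalgebra of $\cR$ that contains $D$ and $\theta(A)$, has trivial $K_1$, and whose $K_0$ is identified by the trace with a rational subspace of $\R$. No further $K$-theory will be used.

Let $\cE\subseteq\ell^\infty(D)/c_0(D)$ be the \Cs{} of classes of bounded sequences that converge in $\|\cdot\|_2$ to an element of $\cR$. It contains $D$ as the constant sequences. Taking the limit defines a $*$-homomorphism $\Pi\colon\cE\to\cR$, which is onto by Kaplansky's density theorem. Put
\[
J=\ker\Pi,\qquad I=\cK\otimes J.
\]
Then $I$ is an ideal of $\cM(\cE)$, it is the kernel of $\Pi$ on $\cK\otimes\cE$, and $pIp=J$. If $\nu\colon\N\to\N$ tends to infinity, then $(x_k)\mapsto(x_{\nu(k)})$ induces a unital endomorphism $\nu^*$ of $\cE$, which we call a \emph{reindexing}. It fixes $D$ and satisfies $\Pi\circ\nu^*=\Pi$.

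\begin{lemma}\label{small}\mbox{}
\begin{enumerate}
\item For every finite set $X\subseteq J$ there is a projection $f\in J$ with $fx=x$ for all $x\in X$.
\item Let $z\in\cE$ be positive, and suppose that $\Pi(z)=1-r$ for a nonzero projection $r$. For every projection $f\in J$ and every $m\in\N$ there are $v_1,\dots,v_m\in J$ with $v_i^*v_j=\delta_{ij}f$ and $zv_i=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $D$ is AF, each positive $z\in\cE$ is represented by positive elements $z_k\in D$ of finite spectrum.

(i). Take $z=\sum_{x\in X}xx^*$, so that $\delta_k=\tau(z_k)^{1/2}\to0$. The projections $f_k=\chi_{(\delta_k,\infty)}(z_k)$ satisfy $\tau(f_k)\le\delta_k$ and $\|(1-f_k)z_k\|\le\delta_k$. They define a projection $f\in J$ with $(1-f)z=0$.

(ii). The spectral distribution of $z_k$ converges weakly to that of $1-r$. So if $\delta_k\to0$ slowly enough, then $r_k=\chi_{[0,\delta_k)}(z_k)$ has trace at least $\tau(r)/2$ for large $k$. Represent $f$ by projections $f_k$. Since $\tau(f_k)\to0$, for large $k$ there are $m$ partial isometries in $D$ with initial projection $f_k$ and orthogonal ranges under $r_k$. As $\|z_kr_k\|\to0$, they define the required elements.
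\end{proof}

\noindent
We next lift the path $w_t$ to $\cE$. The tool is a standard use of quasicentral approximate units, \cite{Arv}, in the spirit of \cite{Voi}.

\begin{lemma}\label{path}
Let $B$ be a unital \Cs{} with a closed ideal $B_0$, and let $Y\subseteq B$ be finite. Let $(v_t)_{t\in[0,1]}$ be a continuous path of unitaries in $B/B_0$ with $v_0=1$ and $\|[v_t,y+B_0]\|<\ep$ for all $t$ and all $y\in Y$. Then $v_1$ lifts to a unitary $V\in B$ with $\|[V,y]\|<\ep$ for all $y\in Y$.
\end{lemma}

\begin{proof}
Lift the path to $a\in C([0,1],B)$ with $a(0)=1$. Passing to the subalgebra generated by $Y$ and the values of $a$, we may assume that $B$ is separable. A quasicentral approximate unit of $B_0$ defines a positive contraction $h\in\ell^\infty(B)/c_0(B)$ which commutes with $B$ and acts as a unit on $B_0$. Hence there is a unital $*$-homomorphism
\[
\Psi\colon C([0,1],B)\to\ell^\infty(B)/c_0(B),\qquad \Psi(f\otimes c)=f(1-h)c.
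\]
It vanishes on $C_0((0,1],B_0)$, so $\|\Psi(b)\|\le\max_t\|b(t)+B_0\|$ whenever $b(0)=0$. Taking for $b$ the functions $a^*a-1$, $aa^*-1$ and $[a,y]$, we see that $\Psi(a)$ is unitary and that $\|[\Psi(a),y]\|<\ep$.

Moreover, $\Psi(b)-b(1)$ lies in $\ell^\infty(B_0)/c_0(B_0)$ for every $b$, as one checks on elementary tensors. So $\Psi(a)$ is represented by a sequence $(a_n)$ of lifts of $v_1$. Take $V=a_n|a_n|^{-1}$ with $n$ large.
\end{proof}

\noindent
Fix finite symmetric sets $1\in S_1\subseteq S_2\subseteq\cdots$ with union $G$.

\begin{proposition}\label{lift}
There is a unitary representation $\sigma$ of $G$ in $\cM(\cE)$ with the following properties.
\begin{enumerate}
\item $\sigma_g-\gamma_g\in\cK\otimes\cE$ and $\Pi(\sigma_g-\gamma_g)=\theta_g$ for all $g\in G$.
\item For every reindexing $\nu^*$ there are unitaries $Y_n\in1+I$ such that $Y_n\sigma_gY_n^*\to\nu^*(\sigma_g)$ in norm for all $g\in G$.
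\end{enumerate}
\end{proposition}

\begin{proof}
Reparametrize the path so that $\|w_t\rho_sw_t^*-(\theta_s+\gamma_s)\|<2^{-n}$ whenever $t\ge n\ge1$ and $s\in S_n$. Put $S_0=\emptyset$. For $n\ge0$, the path $(w_n^*w_{n+t})_{t\in[0,1]}$ starts at $1$ and commutes with $\rho(S_n)$ to within $2^{1-n}$. Lemma~\ref{path}, applied to $I\subseteq\cM(\cE)$, lifts $w_n^*w_{n+1}$ to a unitary $V_n\in1+\cK\otimes\cE$ with $\|[V_n,\rho_s]\|<2^{1-n}$ for $s\in S_n$.

The product $W_n=V_0\cdots V_{n-1}$ lifts $w_n$, and $(W_n\rho_gW_n^*)_n$ is a Cauchy sequence for each $g$. Let $\sigma_g$ be its limit. Then (i) follows from Proposition~\ref{virtual}. For (ii), put $Y_n=\nu^*(W_n)W_n^*$, which lies in $1+I$ because $\Pi\circ\nu^*=\Pi$. Since $\nu^*$ fixes $\rho_g$, we have
\[
\|Y_n\sigma_gY_n^*-\nu^*(\sigma_g)\|\le2\|\sigma_g-W_n\rho_gW_n^*\|\to0.\qedhere
\]
\end{proof}

\section{Rotation by F\o lner sets}

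By a \emph{lift of $\theta$} we mean any map $\phi\colon G\to\cE$ with $\Pi(\phi_g)=\theta_g$. No multiplicativity is assumed. Still, finitely many group relations for $\phi$ can fail only on a projection in $J$, and by \eqref{tower} there is room outside that projection for a local copy of the regular representation. Averaging over a F\o lner set maps any tracially null part of $\gamma$ almost equivariantly into this copy. The average is the one familiar from the proof that representations of amenable groups are weakly contained in the regular one, and we use it in the manner of Voiculescu's absorption argument, cf.\ \cite{Arv}.

\begin{lemma}\label{rotation}
Let $\phi$ be a lift of $\theta$, let $S\subseteq G$ and $X\subseteq I$ be finite, and let $\delta>0$. There is a unitary $U\in1+I$ such that
\begin{enumerate}
\item $\|[U,\phi_s+\gamma_s]\|<\delta$ for $s\in S$;
\item $\|UxU^*-pUxU^*p\|<\delta$ for $x\in X$;
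\item $UxU^*=x$ for $x\in X\cap pIp$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $1\in S=S^{-1}$ and $X=X^*$. Put $\ep=\delta/4$. Choose a finite set $F\subseteq G$ with $|sF\mathbin{\triangle}F|<\ep^2|F|$ for $s\in S$, and put $E=SF$. The elements $\gamma_g^*x$ lie in $(1-p)I$. So by Lemma~\ref{small}(i) there is a projection $q=\sum_{i=2}^{m+1}e_{ii}\otimes f$, with $f\in J$, such that
\begin{equation}\label{support}
\|(1-p-q)\gamma_g^*x\|<\ep,\qquad g\in F,\ x\in X.
\end{equation}

We first find $v\in pI(1-p)$ such that, for $g,h\in E$, $s\in S$ and $x\in X$,
\begin{equation}\label{relations}
\begin{gathered}
v^*\phi_g^*\phi_hv=\delta_{g,h}\,q,\qquad x^*\phi_gv=0,\\
\phi_s\phi_gv=\phi_{sg}v,\qquad \phi_s^*\phi_gv=\phi_{s^{-1}g}v.
\end{gathered}
\end{equation}
Take $r$ as in \eqref{tower} for $L=E^{-1}E\setminus\{1\}$, and let $b\in\cE$ be a self-adjoint lift of $r$. With $g,h,s,x$ as above, the elements
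\[
b\phi_g^*\phi_hb\ \ (g\ne h),\qquad \phi_g^*\phi_g-1,\qquad pxx^*p\,\phi_g,\qquad
\phi_s\phi_g-\phi_{sg},\qquad \phi_s^*\phi_g-\phi_{s^{-1}g}
\]
form a finite subset $Z$ of $J$. Thus $z=(1-b)^2+\sum_{y\in Z}y^*y$ satisfies $\Pi(z)=1-r$. Take $v_1,\dots,v_m$ from Lemma~\ref{small}(ii), and put $v=\sum_{i=1}^m e_{1,i+1}\otimes v_i$. Then $v^*v=q$ and $zv=0$. The latter means that $bv=v$ and $yv=0$ for all $y\in Z$, and \eqref{relations} follows.

Now define
\[
V=|F|^{-1/2}\sum_{g\in F}\phi_gv\gamma_g^*\in pI(1-p),\qquad
U=\exp\big(\tfrac{\pi}{2}(V-V^*)\big)\in1+I.
\]
By \eqref{relations}, the elements $\phi_gv\gamma_g^*$, $g\in E$, are partial isometries with orthogonal ranges, and
\[
\phi_sV-V\gamma_s=|F|^{-1/2}\sum_{g\in E}\big(1_{sF}(g)-1_F(g)\big)\,\phi_gv\gamma_g^*\gamma_s,\qquad s\in S.
\]
Hence $\|\phi_sV-V\gamma_s\|^2\le|sF\mathbin{\triangle}F|/|F|<\ep^2$. The same computation with $s^{-1}$ gives $\|\phi_s^*V-V\gamma_s^*\|<\ep$. So both $V$ and $V^*$ commute with $\phi_s+\gamma_s$ to within $\ep$. Since $\|[\exp T,y]\|\le\|[T,y]\|$ for skew-adjoint $T$, the commutator in (i) has norm less than $\pi\ep<\delta$.

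Let $x\in X$. We have $Vpx=0$, and $V^*px=V^*x=0$ by \eqref{relations}. Therefore $Upx=px$. As $X=X^*$, this proves (iii).

Finally, $V^*V=|F|^{-1}\sum_{g\in F}\gamma_gq\gamma_g^*$. So $V$ is a contraction, and \eqref{support} gives $\|(1-V^*V)(1-p)x\|<\ep$. Expanding the exponential shows that $(1-p)U(1-p)=\cos(\frac\pi2|V|)(1-p)$. Since $Upx=px$ and $0\le\cos(\frac\pi2t)\le2(1-t^2)$ on $[0,1]$, we get
\[
\|(1-p)Ux\|=\|\cos(\tfrac\pi2|V|)(1-p)x\|<2\ep.
\]
This estimate for $x$ and for $x^*$ yields (ii).
\end{proof}

\begin{definition}
Let $S\subseteq G$ be finite and let $\ep>0$. An \emph{$(S,\ep)$-model} is a lift $\phi$ of $\theta$ for which there is a unitary $U\in1+I$ with
\[
\|U\sigma_sU^*-(\phi_s+\gamma_s)\|<\ep,\qquad s\in S.
\]
\end{definition}

\begin{proposition}\label{models}
Let $S\subseteq G$ be finite and let $\ep>0$.
\begin{enumerate}
\item There exists an $(S,\ep)$-model.
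\item If $\phi$ is an $(S,\ep)$-model, then so is $\nu^*\circ\phi$ for every reindexing $\nu^*$.
\item If $\phi$ and $\psi$ are $(S,\ep)$-models, then there is a unitary $u\in\cE$ with $\|u\phi_su^*-\psi_s\|<3\ep$ for all $s\in S$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i). By Proposition~\ref{lift}(i), $\phi'_g=p\sigma_gp$ is a lift of $\theta$, and $x_g=\sigma_g-\phi'_g-\gamma_g$ lies in $I$. Apply Lemma~\ref{rotation} to $\phi'$, with $X=\{x_s:s\in S\}$ and $\delta=\ep/2$. For $s\in S$, the element $U\sigma_sU^*$ is within $\ep$ of $\phi'_s+\gamma_s+pUx_sU^*p$. So $\phi_g=\phi'_g+pUx_gU^*p$ is a model.

(ii). Apply $\nu^*$, which fixes $\gamma$, to the defining inequality. Proposition~\ref{lift}(ii) shows that $\nu^*(U)Y_n$ serves as the unitary for $\nu^*\circ\phi$ when $n$ is large.

(iii). By definition there is a unitary $Y\in1+I$ with
\[
\|Y(\phi_s+\gamma_s)Y^*-(\psi_s+\gamma_s)\|<2\ep,\qquad s\in S.
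\]
Apply Lemma~\ref{rotation} to $\phi$, with $X=\{Y-1\}\cup\{\psi_s-\phi_s:s\in S\}$ and a small $\delta<1$. As $\psi_s-\phi_s\in pIp$, parts (i) and (iii) of the lemma show that $U$ commutes with both $\phi_s+\gamma_s$ and $\psi_s+\gamma_s$ to within $\delta$. Hence the displayed inequality holds for $Y'=UYU^*$, with $2\ep+2\delta$ in place of $2\ep$.

By part (ii) of the lemma, $Y'$ is within $\delta$ of $pY'p+1-p$. So $pY'p$ is invertible in $\cE$, and its unitary part $u$ satisfies $\|Y'-(u+1-p)\|<2\delta$. Since $\|\phi_s+\gamma_s\|\le1+\ep$, we obtain
\[
\|u\phi_su^*-\psi_s\|<2\ep+2\delta+4\delta(1+\ep),
\]
which is less than $3\ep$ when $\delta$ is small.
\end{proof}

\noindent
We now pass from $\cE$ to $D$ by the usual intertwining through reindexings, cf.\ \cite{Gabe,Sch2}.

\begin{theorem}\label{embedding}
For every countable amenable group $G$ there is a unital trace-preserving embedding of $C^*_\lambda(G)$ into the simple AF-algebra $D$.
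\end{theorem}

\begin{proof}
Put $\ep_n=2^{-n}$. Choose an $(S_n,\ep_n)$-model $\phi^n$, and represent it by a sequence of maps $\phi^{n,k}\colon G\to D$, $k\in\N$. We claim that there is $N_n$ such that, for all $k,l\ge N_n$, some unitary $u\in D$ satisfies
\begin{equation}\label{close}
\|u\phi^{n+1,l}_su^*-\phi^{n,k}_s\|<3\ep_n,\qquad s\in S_n.
\end{equation}
If not, then there are pairs $(k,l)=(\nu(j),\mu(j))$, with $\nu(j),\mu(j)\to\infty$, for which no such $u$ exists. But $\mu^*\circ\phi^{n+1}$ and $\nu^*\circ\phi^n$ are both $(S_n,\ep_n)$-models, so Proposition~\ref{models}(iii) applies to them. The resulting unitary in $\cE$ is represented by a sequence of unitaries in $D$, whose $j$th term satisfies \eqref{close} for large $j$. This is a contradiction.

On $S_n$, the map $\phi^n+\gamma$ is within $\ep_n$ of a unitary representation, and $\Pi\circ\phi^n=\theta$. We can therefore choose $k_n\ge\max_{j\le n}N_j$ so large that, for $\psi^n=\phi^{n,k_n}$ and $s,t,st\in S_n$, the numbers
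\[
\|\psi^n_s\psi^n_t-\psi^n_{st}\|,\qquad \|(\psi^n_s)^*-\psi^n_{s^{-1}}\|,\qquad
\|\psi^n_1-1\|,\qquad |\tau(\psi^n_s)-\delta_{s,1}|
\]
are all less than $4\ep_n$. Conjugating $\psi^2,\psi^3,\dots$ successively by unitaries does not change these numbers, and by \eqref{close} it lets us arrange that $\|\psi^{n+1}_s-\psi^n_s\|<3\ep_n$ for $s\in S_n$.

The limit $\psi_g=\lim_n\psi^n_g$ is then a unitary representation of $G$ in $D$ with $\tau(\psi_g)=\delta_{g,1}$. It extends to a unital trace-preserving $*$-homomorphism $A\to D$, which is injective because $\tau$ is faithful on $A$.
\end{proof}

\begin{definition}[\cite{ORS}]
A countable group $G$ is in the class $\mathrm{PQ}$ if the reduced crossed product $(\bigotimes_GM_2)\rtimes G$ of the Bernoulli shift is quasidiagonal. The class of countable elementary amenable groups is denoted by $\mathrm{EG}_{\mathrm c}$.
\end{definition}

\noindent
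We arrive at \cite[Theorem 3.8]{ORS}, together with its extension to all amenable groups from \cite{TWW}.

\begin{theorem}\label{main}
The class $\mathrm{PQ}$ consists precisely of the countable amenable groups. Moreover:
\begin{enumerate}
\item Subgroups and countable direct limits of groups in $\mathrm{PQ}$ are in $\mathrm{PQ}$. If $N$ is a normal subgroup of $G$ with $N\in\mathrm{PQ}$ and $G/N\in\mathrm{EG}_{\mathrm c}$, then $G\in\mathrm{PQ}$.
\item $\mathrm{EG}_{\mathrm c}\subseteq\mathrm{PQ}$.
\item If $G\in\mathrm{PQ}$, then $C^*_\lambda(G)$ embeds into an AF-algebra.
\item If $G$ is an elementary amenable group, or indeed any amenable group, of any cardinality, then $C^*_\lambda(G)$ is quasidiagonal.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $B=(\bigotimes_GM_2)\rtimes G$. If $B$ is quasidiagonal, then so is its subalgebra $C^*_\lambda(G)$, and $G$ is amenable by Rosenberg's theorem, \cite{Hadwin}.

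Conversely, let $G$ be countable and amenable. We use the well-known presentation of $\bigotimes_GM_2$ by Pauli matrices. Let $P$ be the group generated by the copies of
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$
in all the tensor factors. It is locally finite, contains $c=-1$, and is normalized by the canonical unitaries of $G$. So $\Gamma=P\rtimes G$ is a countable amenable subgroup of the unitary group of $B$, and it generates $B$.

The canonical trace of $B$ is faithful and vanishes on $\Gamma\setminus\{1,c\}$. The element $f=(1-\lambda_c)/2$ is a central projection in $C^*_\lambda(\Gamma)$, and
\[
2\tau(f\lambda_g)=\delta_{g,1}-\delta_{g,c}=\tau_B(g),\qquad g\in\Gamma.
\]
Thus $fC^*_\lambda(\Gamma)$ and $B$ are generated by representations of $\Gamma$ on which their faithful tracial states agree. They are therefore isomorphic. By Theorem~\ref{embedding} for $\Gamma$, the algebra $B$ embeds into an AF-algebra, so $G\in\mathrm{PQ}$.

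Statements (i) and (ii) are now standard properties of amenable groups, and (iii) follows from Theorem~\ref{embedding}. For (iv), note that $C^*_\lambda(G)$ is the closure of the directed union of the algebras $C^*_\lambda(H)$, where $H$ runs over the countable subgroups of $G$. Each of these is quasidiagonal by Theorem~\ref{embedding}.
\end{proof}

\begin{remark}
Like the proofs in \cite{ORS,TWW,Sch1,Sch2}, ours depends on Theorem~\ref{uct}, and through it on the work of Higson and Kasparov, \cite{HK}. Its only role here is to supply the formal difference in Proposition~\ref{virtual}. The passage from that difference to finite-dimensional approximations is carried out by Lemmas~\ref{small}, \ref{path} and~\ref{rotation}.
\end{remark}

\noindent
As in \cite{Sch2}, one further citation identifies the algebra $D$, and we recover \cite[Theorem B]{Sch2}.

\begin{corollary}
The \Cs{} of a countable amenable group has a unital trace-preserving embedding into the universal UHF-algebra.
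\end{corollary}

\begin{proof}
Amenable groups satisfy the Baum--Connes conjecture, \cite{HK}, so $\tau_*(K_0(A))\subseteq\Q$ by L\"uck's theorem, \cite{Luck}. Hence $\Lambda=\Q$, and $D$ is the universal UHF-algebra.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Arv} W. Arveson, \emph{Notes on extensions of $C^*$-algebras}, Duke Math. J. \textbf{44} (1977), 329--355.
\bibitem{Bla} B. Blackadar, \emph{$K$-theory for operator algebras}, 2nd ed., Cambridge Univ. Press, 1998.
\bibitem{CGSTW} J. Carri\'on, J. Gabe, C. Schafhauser, A. Tikuisis and S. White, \emph{Classifying $^*$-homomorphisms I: Unital simple nuclear $C^*$-algebras}, arXiv:2307.06480.
\bibitem{Connes} A. Connes, \emph{Classification of injective factors}, Ann. of Math. \textbf{104} (1976), 73--115.
\bibitem{DE} M. Dadarlat and S. Eilers, \emph{Asymptotic unitary equivalence in $KK$-theory}, $K$-Theory \textbf{23} (2001), 305--322.
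\bibitem{EHS} E. Effros, D. Handelman and C.-L. Shen, \emph{Dimension groups and their affine representations}, Amer. J. Math. \textbf{102} (1980), 385--407.
\bibitem{EK} G. Elliott and D. Kucerovsky, \emph{An abstract Voiculescu--Brown--Douglas--Fillmore absorption theorem}, Pacific J. Math. \textbf{198} (2001), 385--409.
\bibitem{Gabe} J. Gabe, \emph{A new proof of Kirchberg's $\mathcal O_2$-stable classification}, J. Reine Angew. Math. \textbf{761} (2020), 247--289.
\bibitem{Hadwin} D. Hadwin, \emph{Strongly quasidiagonal $C^*$-algebras}, with an appendix by J. Rosenberg, J. Operator Theory \textbf{18} (1987), 3--18.
\bibitem{HK} N. Higson and G. Kasparov, \emph{$E$-theory and $KK$-theory for groups which act properly and isometrically on Hilbert space}, Invent. Math. \textbf{144} (2001), 23--74.
\bibitem{HW} S. Hua and S. White, \emph{Uniqueness for embeddings of nuclear $C^*$-algebras into type $\mathrm{II}_1$ factors}, arXiv:2601.08779.
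\bibitem{Kas} G. Kasparov, \emph{Hilbert $C^*$-modules: theorems of Stinespring and Voiculescu}, J. Operator Theory \textbf{4} (1980), 133--150.
\bibitem{Lin} H. Lin, \emph{$C^*$-algebras of essentially tracially rank one}, arXiv:2610.14711.
\bibitem{Luck} W. L\"uck, \emph{The relation between the Baum--Connes conjecture and the trace conjecture}, Invent. Math. \textbf{149} (2002), 123--152.
\bibitem{MS} H. Matui and Y. Sato, \emph{Decomposition rank of UHF-absorbing $C^*$-algebras}, Duke Math. J. \textbf{163} (2014), 2687--2708.
\bibitem{ORS} N. Ozawa, M. R\o rdam and Y. Sato, \emph{Elementary amenable groups are quasidiagonal}, Geom. Funct. Anal. \textbf{25} (2015), 307--316.
\bibitem{RS} J. Rosenberg and C. Schochet, \emph{The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized $K$-functor}, Duke Math. J. \textbf{55} (1987), 431--474.
\bibitem{Sch1} C. Schafhauser, \emph{A new proof of the Tikuisis--White--Winter theorem}, J. Reine Angew. Math. \textbf{759} (2020), 291--304.
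\bibitem{Sch2} C. Schafhauser, \emph{Subalgebras of simple AF-algebras}, Ann. of Math. \textbf{192} (2020), 309--352.
\bibitem{Sch3} C. Schafhauser, \emph{On the AF embedding problem}, arXiv:2611.27471.
\bibitem{TWW} A. Tikuisis, S. White and W. Winter, \emph{Quasidiagonality of nuclear $C^*$-algebras}, Ann. of Math. \textbf{185} (2017), 229--284.
\bibitem{Tu} J.-L. Tu, \emph{La conjecture de Baum--Connes pour les feuilletages moyennables}, $K$-Theory \textbf{17} (1999), 215--264.
\bibitem{Voi} D. Voiculescu, \emph{A note on quasi-diagonal $C^*$-algebras and homotopy}, Duke Math. J. \textbf{62} (1991), 267--271.
\end{thebibliography}

\end{document}
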